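\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\V}{\mathfrak{V}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\bigdvee}{\mathop{\bigvee\nolimits^\uparrow}}

\begin{document}

\title{The valuation locale is the free integrable midpoint algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every locale $X$, the locale $\V X$ of probability valuations on $X$ is the free \emph{integrable} midpoint algebra on $X$. This is a universal property in the manner of Escard\'o and Simpson, and makes no reference to real numbers. The integrable midpoint algebras, with midpoint homomorphisms, are exactly the algebras of the valuation monad. When $X$ is a continuous dcpo, $\V X$ is also the free iterative midpoint algebra on $X$; the finite case is Vickers' conjecture on simplices. The proofs are constructive, and go by showing that the map from continuous random variables to their laws is a triquotient surjection.
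\end{abstract}

\section{Introduction}

Escard\'o and Simpson~\cite{ES01} characterized the closed real interval as the convex body freely generated by two points. A convex body has a midpoint operation $m$ and a recursion principle, \emph{iteration}, that supplies infinite convex combinations. Vickers~\cite{V17} proved the corresponding result in the category $\Loc$ of locales.

The interval is the space of probability distributions on two points, and both papers end by looking beyond that case. Vickers conjectures that simplices are free on their vertices. Escard\'o and Simpson, thinking of topological spaces, suggest that the free convex body on a suitable domain may be its probabilistic powerdomain. Behind both lies the question whether probability on an arbitrary space can be generated from midpoints.

Our aim is to answer that question for all locales. Let $\V X$ be the locale of probability valuations on $X$~\cite{V08,V11}, and let $T$ be the locale of streams of coin tosses that contain a $0$. We call a midpoint algebra $A$ \emph{integrable} if every map $h\colon X\to A$ extends uniquely, from the constant functions, to a map $P\colon X^T\to A$ such that
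\[
  P(f)=m\bigl(P(f(0-)),P(f(1-))\bigr).
\]
Like iteration, this asks for a unique solution to a recursion equation. We prove the following.
\begin{enumerate}
\item For every locale $X$, $\V X$ is the free integrable midpoint algebra on $X$ (Theorem~\ref{thm:free}).
\item The category of algebras for the monad $\V$ is the full subcategory of midpoint algebras formed by the integrable ones. The monad is presented by two operations and six equations (Theorem~\ref{thm:monadic}).
\item For every continuous dcpo $X$, $\V X$ is also the free iterative midpoint algebra, and the free convex body, on $X$ (Theorem~\ref{thm:domains}). This gives Vickers' conjecture and the localic form of Escard\'o and Simpson's suggestion. It fails for Cantor space (Proposition~\ref{prop:cantor}), so iteration alone cannot give~(1).
\end{enumerate}

In the category of sets, simplices are known to be free iterative midpoint algebras~\cite{ES25,Ris}, and Rischel~\cite{Ris} has a universal property for Markov kernels between standard Borel spaces, based on coin flips. Algebras of probability monads have been described for compact Hausdorff spaces by \'Swirszcz~\cite{Swi} and for continuous domains by Jones~\cite{Jones}. Goubault-Larrecq and Jia~\cite{GLJ} give necessary conditions and sufficient conditions for $T_0$ spaces. Those three descriptions take the real scalars as given. The idea of characterizing an integral by halving its domain is in Freyd~\cite{Freyd} and Leinster~\cite{Lei}.

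The sections are arranged as follows.

Section~\ref{sec:mid} defines the three kinds of midpoint algebra that we need: iterative, integrable and bounded.

Section~\ref{sec:XT} presents the frame of $X^T$ in a form suited to defining join preserving functions on it.

Section~\ref{sec:int} shows that integrability is equational, and that iteration already solves the recursion equation when $X$ is a continuous dcpo.

Section~\ref{sec:V} shows that $\V X$ is an integrable convex body, and introduces the map $c\colon X^T\to\V X$ that takes a random variable to its law.

Section~\ref{sec:surj} proves that $c$ is a triquotient surjection. The main tool is Hall's marriage theorem, applied after approximating a valuation by integers.

Section~\ref{sec:factor} factors solutions of the recursion equation through $c$.

Section~\ref{sec:free} deduces the main results.

Apart from remarks marked as classical, everything is valid in any elementary topos with a natural numbers object. Points are generalized points. Thus, to compare opens of a locale $Z$, we take its generic point and reason constructively in sheaves over $Z$, drawing opens, words and rationals from the base. Subsets of finite sets of words or indices are understood to be decidable.

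\section{Iterative and integrable midpoint algebras}\label{sec:mid}

The first definition is from~\cite{ES01}.

\begin{definition}
A \emph{midpoint algebra} is a locale $A$ with a map $m\colon A\times A\to A$ such that
\begin{gather*}
  m(x,x)=x,\qquad m(x,y)=m(y,x),\\
  m(m(x,y),m(x',y'))=m(m(x,x'),m(y,y')).
\end{gather*}
A \emph{homomorphism} is a map preserving $m$. The algebra is \emph{iterative} if for all $h\colon Z\to A$ and $t\colon Z\to Z$ there is a unique $M\colon Z\to A$ with $M(z)=m(h(z),M(t(z)))$. It is a \emph{convex body} if in addition $m(x,z)=m(y,z)$ implies $x=y$.
\end{definition}

We write $2^n$ for the set of binary words of length $n$, and juxtaposition for concatenation. The average $m_n\colon A^{2^n}\to A$ is defined by taking $m_0$ to be the identity and $m_{n+1}(a)=m(m_n(a_{0w})_w,m_n(a_{1w})_w)$.

\begin{lemma}\label{lem:perm}
$m_n$ is invariant under all permutations of its arguments.
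\end{lemma}
\begin{proof}
This is clear for $n\le 1$. For $n\geq 2$, induction gives invariance under permutations within each half. The third axiom gives invariance under exchanging the blocks $01w$ and $10w$. Conjugating the transposition of $00w$ and $01w$ by that exchange, we get a transposition between the two halves, and so we generate all permutations.
\end{proof}

A \emph{cell} is a word that contains a $0$, and $T_n=2^n\setminus\{1^n\}$ is the set of cells of length $n$. We also think of a cell as the set of streams that extend it, a compact open in Cantor space $C=2^\omega$. The locale $T$ is the open sublocale of $C$ covered by the cells. It is locally compact, so the exponential $X^T$ exists for every locale $X$. The omission of $1^\omega$ matters: a map $C\to 2$ takes each value with dyadic probability, while a map $T\to2$ can encode any binary expansion.

For $f\in X^T$ and any word $w$, we define $f_w\in X^T$ by $f_w(s)=f(ws)$. The \emph{step map} $\sigma_n\colon X^{2^n}\to X^T$ is given by $\sigma_n(x)(ws)=x_w$. In particular $\kappa=\sigma_0\colon X\to X^T$ gives the constant functions.

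\begin{definition}
Let $A$ be a midpoint algebra. A map $P\colon X^T\to A$ is \emph{averaging} if
\[
  P(f)=m(P(f_0),P(f_1)),
\]
and it is an \emph{extension} of $h\colon X\to A$ if $P\kappa=h$. We call $A$ \emph{integrable} if, for every locale $X$, every map $h\colon X\to A$ has a unique averaging extension.
\end{definition}

If $P$ is an averaging extension of $h$, then by induction
\begin{equation}\label{eq:avg}
  P(f)=m_n(P(f_w))_w\qquad\text{and}\qquad P\sigma_n(x)=m_n(h(x_w))_w .
\end{equation}
The same notation and terminology make sense with $C$ in place of $T$.

Iterative and integrable algebras will turn out to share one property: an arbitrary point, given small enough weight, has little effect on an average.

\begin{definition}
For opens $O',O$ of a midpoint algebra $A$, write $O'\triangleleft O$ if there is some $k$ such that $m_k(a)\in O$ for all points $a$ of $A^{2^k}$ having $a_v\in O'$ for every $v\in T_k$. (There is no condition on $a_{1^k}$.) We call $A$ \emph{bounded} if every open $O$ is the join of the opens $O'\triangleleft O$.
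\end{definition}

\section{Preliminary remarks on $X^T$}\label{sec:XT}

An open of $Z\times T$ amounts to a function $\phi$ from cells to $\Omega Z$ with $\phi(w)=\phi(w0)\wedge\phi(w1)$; here $\phi(w)$ is the largest open whose product with $w$ lies in the given one. Finite meets, directed joins and bottom are calculated pointwise, and binary joins by subdividing cells. This gives the usual presentation of an exponential~\cite{Hyl}. The frame $\Omega(X^T)$ has generators $[w,U]$, for $w$ a cell and $U\in\Omega X$, saying that $f$ maps $w$ into $U$. The relations are
\begin{equation}\label{eq:rel1}
\begin{gathered}
  {}[w,U]=[w0,U]\wedge[w1,U],\\
  [w,X]=1,\qquad [w,U\wedge V]=[w,U]\wedge[w,V],
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:rel2}
\begin{gathered}
  {}[w,\emptyset]\le 0,\qquad [w,\bigdvee_i U_i]\le\bigvee_i[w,U_i],\\
  [w,U\vee V]\le\bigvee_k\bigwedge_{v\in2^k}\bigl([wv,U]\vee[wv,V]\bigr).
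\end{gathered}
\end{equation}
With all words admitted as cells, the same relations present $\Omega(X^C)$.

A \emph{pattern} of level $n$ is a function $\beta\colon T_n\to\Omega X$. We identify it with the pattern of level $n+1$ that takes $w0$ and $w1$ to $\beta(w)$, and $1^n0$ to $X$. Patterns form a meet semilattice under the pointwise order, and the opens
\[
  [\beta]=\bigwedge_{w\in T_n}[w,\beta(w)]
\]
form a base of $X^T$. For $K\subseteq T_n$ we write $[K,U]$ for the basic open $\bigwedge_{w\in K}[w,U]$.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item If $f\in[w,\bigvee\mathcal U]$, then for all large $k$ there are $U_v\in\mathcal U$ ($v\in 2^k$) with $f\in[wv,U_v]$ for every $v$. The same holds in $X^C$.
\item If $W$ is open in $X^T$, then $\kappa^*W$ is the join of those $U$ such that $[T_k,U]\le W$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The relation for directed joins reduces $\mathcal U$ to a finite list. Now use induction on its length and the other two relations in~\eqref{eq:rel2}.

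(2) Each such $U$ is below $\kappa^*W$. Conversely, suppose $[\beta]\le W$ with $\beta$ of level $k$. Then $\kappa^*[\beta]$ is the meet $U$ of the values of $\beta$, and $[T_k,U]\le[\beta]$.
\end{proof}

A \emph{patchwork} of patterns $\beta,\beta'$ is a pattern got by raising them to a common level and then selecting, at each cell, the value of one or the other.

\begin{lemma}\label{lem:suplat}
Let $H$ be a monotone function from patterns to a complete lattice. Suppose that
\begin{enumerate}
\item $H(\beta)=0$ if $\beta$ takes the value $\emptyset$;
\item $H$ preserves pointwise directed joins of patterns of a fixed level;
\item $H(\beta\vee\beta')\le\bigvee\{H(\gamma)\mid\gamma\text{ a patchwork of }\beta,\beta'\}$, where $\beta\vee\beta'$ is the pointwise join.
\end{enumerate}
Then there is a join preserving function on $\Omega(X^T)$ that takes each $[\beta]$ to $H(\beta)$.
\end{lemma}
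\begin{proof}
The relations~\eqref{eq:rel1} present the meet semilattice of patterns. Over that semilattice, read (1)--(3) as relations on the opens $[\beta]$. They follow from~\eqref{eq:rel2} by distributivity, and they include~\eqref{eq:rel2} as the case of patterns that are $X$ outside one cell. They are stable under meet with any pattern, as we see by passing to a common level. The coverage theorem~\cite{AV} says that a frame presented by a meet semilattice and meet stable relations is also presented, as a suplattice, by the underlying poset and the same relations.
\end{proof}

\section{Averaging extensions}\label{sec:int}

\begin{proposition}\label{prop:eqns}
A midpoint algebra $A$ is integrable iff there is a map $\Int\colon A^T\to A$ such that
\begin{equation}\label{eq:int}
  \Int\kappa a=a,\qquad \Int f=m(\Int f_0,\Int f_1),\qquad \Int m(f,f')=m(\Int f,\Int f'),
\end{equation}
where $m(f,f')$ is taken pointwise. The map $\Int$ is then unique, and every homomorphism between integrable algebras preserves it.
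\end{proposition}
\begin{proof}
If $A$ is integrable, the first two equations say that $\Int$ is the unique averaging extension of the identity. The two sides of the third are both averaging extensions of $m$ to $(A\times A)^T\cong A^T\times A^T$, so they agree. Similarly, if $N$ is a homomorphism between integrable algebras, then $N\Int f$ and $\Int Nf$ both define averaging extensions of $N$.

Conversely, suppose $\Int$ satisfies~\eqref{eq:int}, and let $h\colon X\to A$. Then $f\mapsto\Int hf$ is an averaging extension of $h$. Let $P$ be another. We show that $P(f)$ and $\Int hf$ lie in the same opens $O$.

Suppose $\Int hf\in O$. Choose a pattern $\beta$ over $A$, of level $n$, with $hf\in[\beta]\le\Int^*O$. Then $f\in[w,\kappa^*P^*\beta(w)]$ for each $w\in T_n$. By both parts of Lemma~\ref{lem:cover}, after raising the level we may suppose that for each $w\in T_n$ there are $U$ and $k$ with $f\in[w,U]$ and $[T_k,U]\le P^*\beta(w)$. Then $f_w\in[T_k,U]$, and so $P(f_w)\in\beta(w)$. Hence $\sigma_n(P(f_w))_w\in[\beta]$, and by~\eqref{eq:avg}
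\[
  P(f)=m_n(P(f_w))_w=\Int\sigma_n(P(f_w))_w\in O .
\]

Now suppose $P(f)\in O$. Since $O=\kappa^*\Int^*O$, Lemma~\ref{lem:cover}(2) gives $O'$ and $k$ with $P(f)\in O'$ and $[T_k,O']\le\Int^*O$. Choose $\beta$ of level $n$ with $f\in[\beta]\le P^*O'$, and let $\phi\in A^T$ be the pointwise average $m_n(hf_w)_w$. By the third equation in~\eqref{eq:int} and then the second, $\Int\phi=\Int hf$. For every point $s$ of $T$ we have
\[
  \phi(s)=m_n\bigl(h(f(ws))\bigr)_w=P\sigma_n(f(ws))_w ,
\]
and the step function $\sigma_n(f(ws))_w$ is in $[\beta]$. Thus $\phi$ factors through $O'$, so $\phi\in[T_k,O']$ and $\Int hf=\Int\phi\in O$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Integrable algebras are bounded, and so are iterative algebras.
\end{proposition}
\begin{proof}
In an integrable algebra $m_k=\Int\sigma_k$, so $[T_k,O']\le\Int^*O$ implies $O'\triangleleft O$. Now apply Lemma~\ref{lem:cover}(2).

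In an iterative algebra, the head and tail maps on $A^{\mathbb N}$ give $M\colon A^{\mathbb N}\to A$ with $M(x_0,x_1,\ldots)=m(x_0,M(x_1,x_2,\ldots))$. By uniqueness, $M(a,a,\ldots)=a$. Suppose $a\in O$. An open of $A^{\mathbb N}$ is a join of opens that constrain only finitely many coordinates. Hence there are $k$ and $O_1\ni a$ such that $M(x)\in O$ whenever $x_0,\ldots,x_{k-1}\in O_1$. By continuity at the diagonal, there is $O'\ni a$ such that, for each $i<k$, $m_i$ takes tuples in $O'$ into $O_1$. For $y\in A^{2^k}$ we have
\[
  m_k(y)=M(x_0,\ldots,x_{k-1},y_{1^k},y_{1^k},\ldots),\quad\text{where } x_j=m_{k-j-1}(y_{1^j0v})_v .
\]
Therefore $O'\triangleleft O$.
\end{proof}

We regard a continuous dcpo $X$ as a locale, using its frame of Scott opens~\cite{V93}. Writing $\Up d=\{x\mid d\ll x\}$, every open $U$ is $\bigvee_{d\in U}\Up d$. Discrete locales are a special case.

\begin{proposition}\label{prop:domain}
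If $X$ is a continuous dcpo and $A$ is iterative, then every map $h\colon X\to A$ has a unique averaging extension.
\end{proposition}
\begin{proof}
We first prove this for $X^C$. A \emph{step} is a tuple $x=(x_w)_{w\in2^n}$ of elements of $X$, identified with its subdivisions. It gives a global point $\sigma(x)$ of $X^C$, an open $\langle x\rangle=\bigwedge_w[w,\Up x_w]$, and a global point $\bar h(x)=m_n(h(x_w))_w$ of $A$. We have $\sigma(y)\in\langle x\rangle$ iff $x\ll y$ componentwise at a common level. For every open $W$ of $X^C$,
\begin{equation}\label{eq:steps}
  W=\bigvee\{\langle x\rangle\mid\sigma(x)\in W\}.
\end{equation}
It suffices to check this for $W=\bigwedge_w[w,U_w]$. There $\geq$ holds because $d\in U$ implies $\Up d\le U$, and $\le$ follows from Lemma~\ref{lem:cover}(1).

By~\eqref{eq:steps}, maps out of $X^C$ are determined by their values at the points $\sigma(x)$. An averaging extension must take $\sigma(x)$ to $\bar h(x)$, so there is at most one. For existence, put
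\[
  g^*O=\bigvee\{\langle x\rangle\mid\bar h(x)\in O\}.
\]
This preserves joins, since $\bar h(x)$ is a point, and it preserves top by~\eqref{eq:steps}. Also by~\eqref{eq:steps}, $\langle x\rangle\wedge\langle x'\rangle$ is the join of the $\langle y\rangle$ with $x,x'\ll y$. Since $\bar h$ is monotone for the specialization order, $g^*$ preserves binary meets. We thus have a map $g\colon X^C\to A$. By continuity, $\bar h(y)\in O$ iff $\bar h(x)\in O$ for some $x\ll y$, and so $g\sigma(y)=\bar h(y)$. Testing on steps and on elements of $X$, we see that $g$ is an averaging extension of $h$.

Now let $\rho\colon X^C\to X^T$ be restriction. For $f\in X^T$ let $f^0\in X^C$ be $s\mapsto f(0s)$, so that $f_0=\rho f^0$. By iteration there is a unique $P\colon X^T\to A$ with
\begin{equation}\label{eq:P}
  P(f)=m(g(f^0),P(f_1)).
\end{equation}
Both $P\rho$ and $g$ solve $M(\phi)=m(g(\phi_0),M(\phi_1))$ on $X^C$, so $P\rho=g$. Hence $P$ is an averaging extension of $h$. If $P'$ is another, then $P'\rho$ is an averaging extension on $X^C$, so $P'\rho=g$. Thus $P'$ also solves~\eqref{eq:P}, and $P'=P$.
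\end{proof}

\section{$\V X$ is an integrable convex body}\label{sec:V}

Let $L$ be the locale of lower reals in $[0,1]$, with $m(x,y)=(x+y)/2$. Both $L$ and $L\times L$ are continuous dcpos. We shall use the fact that, for lower reals $x,y$ and rationals $p,q$,
\begin{equation}\label{eq:lower}
  x+y>p+q\quad\Longrightarrow\quad x>p\ \text{ or }\ y>q .
\end{equation}

The locale $\V X$ classifies probability valuations~\cite{V08,V11}. That is, a map $Z\to\V X$ is a Scott continuous function $\nu\colon\Omega X\to\Loc(Z,L)$ with
\[
  \nu(\emptyset)=0,\qquad\nu(X)=1,\qquad \nu(U)+\nu(V)=\nu(U\vee V)+\nu(U\wedge V).
\]
Its frame is generated by the opens $[U>q]$, for $q$ rational, which say that $\nu(U)>q$. It is a midpoint algebra with the pointwise operation, and the Dirac valuations give a map $\delta\colon X\to\V X$.

\begin{proposition}\label{prop:V}
$L$ and $\V X$ are integrable convex bodies.
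\end{proposition}
\begin{proof}
Given $h\colon Z\to L$ and $t\colon Z\to Z$, the map $M(z)=\sum_{i\geq0}2^{-i-1}h(t^iz)$ solves the iteration equation. Any solution lies between the sum of the first $k$ terms and that sum plus $2^{-k}$, so $M$ is the only one. The same argument applies to $\V X$, since such a sum of valuations is a valuation.

If $x+z\le y+z$ in $L$, then $nx+z\le ny+z$ by induction on $n$. Hence $x\le y+1/n$ for all $n\geq1$, and $x\le y$. This gives cancellation in $L$, and so in $\V X$.

By Proposition~\ref{prop:domain}, the identity on $L$ has an averaging extension $\Int$, and $m\colon L\times L\to L$ has only one. As in Proposition~\ref{prop:eqns}, it follows that $\Int$ satisfies~\eqref{eq:int}. For $\phi\in(\V X)^T$ define
\[
  (\Int\phi)(U)=\Int\bigl(s\mapsto\phi(s)(U)\bigr).
\]
This is Scott continuous in $U$, because maps of locales preserve directed joins of points. It is modular by the third equation in~\eqref{eq:int}, and has the right values at $\emptyset$ and $X$ by the first. The equations~\eqref{eq:int} for $\V X$ follow from those for $L$.
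\end{proof}

Let $\lambda$ be the fair coin valuation on $C$, giving mass $2^{-n}$ to each word of length $n$. It restricts to a probability valuation on $T$.

\begin{definition}
The map $c\colon X^T\to\V X$ is defined by $c(f)(U)=\lambda(f^*U)$. Thus
\begin{equation}\label{eq:cstar}
  c^*[U>q]=\bigvee\{[K,U]\mid n\in\mathbb N,\ K\subseteq T_n,\ |K|>2^nq\}.
\end{equation}
\end{definition}

Clearly $c\kappa=\delta$. The map $c$ is averaging, because $\lambda$ is the midpoint of its images under $s\mapsto0s$ and $s\mapsto1s$.

\section{$c$ is a triquotient surjection}\label{sec:surj}

We construct a join preserving left inverse to $c^*$. For a pattern $\beta$ of level $n$ and $S\subseteq T_n$, write $\beta_S=\bigvee_{w\in S}\beta(w)$.

\begin{definition}
$H(\beta)$ is the open $\bigwedge[\beta_S>2^{-n}|S|]$ of $\V X$, the meet being over the inhabited $S\subseteq T_n$.
\end{definition}

This does not depend on the level. At level $n+1$ the condition is automatic for sets containing $1^n0$, because $\nu(X)=1$. Every other set is contained in the set of both halves of some $S\subseteq T_n$ with the same join. Clearly $H$ is monotone.

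Inequalities of this kind come from the splitting lemma of Jones~\cite{Jones}. Di Gianantonio and Edalat~\cite{DE} use them in showing, classically, that every valuation on a Scott domain is the law of a continuous random variable; see also Mislove~\cite{Mis}. We shall use Hall's marriage theorem~\cite{Hall} in the following form. It is a decidable statement about finite sets, and so holds constructively.

\begin{lemma}\label{lem:hall}
Let $n\le n'$ and $R\subseteq T_n\times T_{n'}$. Suppose each $S\subseteq T_n$ is related to at least $2^{n'-n}|S|$ elements of $T_{n'}$. Then there is a permutation $\pi$ of $T_{n'}$ with $(w,\pi(wv))\in R$ for all $w\in T_n$ and $v\in2^{n'-n}$.
\end{lemma}
\begin{proof}
Hall's theorem gives an injection with that property on the cells $wv$. These form a subset of $T_{n'}$, so it extends to a permutation.
\end{proof}

To apply this to a valuation we must replace lower reals, which cannot be subtracted, by integers. Fix opens $U_1,\ldots,U_j$ of $X$. Let $Q$ be the set of subsets of $\{1,\ldots,j\}$, ordered by inclusion. For $p\in Q$ and for an up-set $E\subseteq Q$, put
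\[
  U_p=\bigwedge_{i\in p}U_i,\qquad U_E=\bigvee_{p\in E}U_p .
\]
Then $E\mapsto U_E$ preserves finite meets and joins, and $U_i=U_E$ for $E=\{p\mid i\in p\}$. For $\mu\colon Q\to\mathbb N$ we write $\mu(E)=\sum_{p\in E}\mu(p)$.

\begin{lemma}\label{lem:approx}
Let $\nu$ be a point of $\V X$, and let rationals $q_E<\nu(U_E)$ be given for the up-sets $E$. For every sufficiently large integer $d$ there is $\mu\colon Q\to\mathbb N$ with $\mu(Q)=d-1$ such that, for all up-sets $E$,
\begin{enumerate}
\item $\mu(E)>dq_E$, and
\item if $\mu(E)\neq0$ then $\mu(E)<d\,\nu(U_E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=|Q|$. Choose a rational $\varepsilon>0$ with $q_E+\varepsilon<\nu(U_E)$ for all $E$, and suppose $d\varepsilon\geq r(2r+3)+1$.

Call a function $a$ from up-sets to $\mathbb N$ \emph{admissible} if $a(E)\le d\,\nu(U_E)$ for all $E$. Start with the admissible function $\max(0,\lfloor d(q_E+\varepsilon)\rfloor)$. If $E\subseteq F$ and $a(E)>a(F)$, we can increase $a(F)$ by $1$ and remain admissible. If the sums
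\begin{equation}\label{eq:sums}
  a(E)+a(F)\qquad\text{and}\qquad a(E\cup F)+a(E\cap F)
\end{equation}
differ by more than $2$, then by modularity of $\nu$ and~\eqref{eq:lower} we can increase one of the terms in the smaller sum by $1$ and remain admissible. Admissible functions are bounded by $d$, so the process stops. We reach an admissible, monotone $a$ with $a(\emptyset)=0$ and $a(E)>d(q_E+\varepsilon)-1$, for which the sums~\eqref{eq:sums} always differ by at most $2$.

List $Q$ as $p_1,\ldots,p_r$ in order of decreasing size, so that each $F_i=\{p_1,\ldots,p_i\}$ is an up-set. Put $\mu_0(p_i)=a(F_i)-a(F_{i-1})\geq0$. For an up-set $E$, the difference $a(E\cap F_i)-a(E\cap F_{i-1})$ is $0$ if $p_i\notin E$. If $p_i\in E$ it is within $2$ of $\mu_0(p_i)$, by~\eqref{eq:sums} for $E\cap F_i$ and $F_{i-1}$. Summing over $i$ gives $|a(E)-\mu_0(E)|\le2r$.

Now put $\mu_1(p)=\max(0,\mu_0(p)-2r-1)$. Then
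\[
  \mu_1(E)\geq\mu_0(E)-r(2r+1)\geq a(E)-r(2r+3)>dq_E .
\]
If $\mu_1(E)\ne0$, then some element of $E$ has lost $2r+1$, so
\[
  \mu_1(E)\le\mu_0(E)-2r-1<a(E)\le d\,\nu(U_E).
\]
In particular $\mu_1(Q)\le d-1$. We get $\mu$ by adding the shortfall at the bottom element of $Q$. The only up-set affected is $Q$, and for that $\nu(U_Q)=1$.
\end{proof}

\begin{lemma}\label{lem:refine}
Let $\beta$ be a pattern of level $n$, with $\beta(w)=U_{E_w}$ for up-sets $E_w$. Suppose $\nu\in H(\beta)$, and $q<\nu(U_F)$ for an up-set $F$. Then there are $n'\geq n$ and $\ell\colon T_{n'}\to Q$ such that
\begin{enumerate}
\item $\ell(wv)\in E_w$ for all $w\in T_n$ and $v\in2^{n'-n}$;
\item $\nu\in H(\gamma)$, where $\gamma(u)=U_{\ell(u)}$;
\item $|\ell^{-1}(F)|>2^{n'}q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $E_S=\bigcup_{w\in S}E_w$, so that $U_{E_S}=\beta_S$. Since $\nu\in H(\beta)$, we can choose rationals $q_E<\nu(U_E)$ with $q_F\geq q$ and with $q_{E_S}\geq2^{-n}|S|$ for every inhabited $S\subseteq T_n$. Take $\mu$ from Lemma~\ref{lem:approx}, with $d=2^{n'}$ and $n'\geq n$. As $\mu(Q)=|T_{n'}|$, there is $\ell_0\colon T_{n'}\to Q$ whose fibre over each $p$ has $\mu(p)$ elements.

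Relate $w$ to $u$ if $\ell_0(u)\in E_w$. An inhabited $S$ is related to $\mu(E_S)>2^{n'-n}|S|$ elements. Lemma~\ref{lem:hall} gives $\pi$, and $\ell=\ell_0\pi$ satisfies (1) and~(3).

For (2), let $S\subseteq T_{n'}$ be inhabited, and let $E$ be the up-set generated by $\ell(S)$. Then $\gamma_S=U_E$ and $0<|S|\le\mu(E)$. Hence $|S|<2^{n'}\nu(\gamma_S)$.
\end{proof}

\begin{theorem}\label{thm:surj}
There is a join preserving function $c_!\colon\Omega(X^T)\to\Omega\V X$ with $c_![\beta]=H(\beta)$. It satisfies
\[
  c_!(W\wedge c^*G)=c_!W\wedge G\qquad\text{and}\qquad c_!c^*G=G .
\]
Hence $c$ and $c\times c$ are surjections.
\end{theorem}
\begin{proof}
We check the conditions of Lemma~\ref{lem:suplat}. The first holds because $\nu(\emptyset)=0$. The second holds because $\nu$ is Scott continuous and $H(\beta)$ is a finite meet.

For the third, suppose $\nu\in H(\beta\vee\beta')$, with $\beta,\beta'$ of level $n$. Let the $U_i$ list the values of $\beta$ and $\beta'$, and let $E_w$ comprise those $p$ containing the index of $\beta(w)$ or that of $\beta'(w)$. Apply Lemma~\ref{lem:refine} to $\beta\vee\beta'$, with $q=-1$ and any $F$. By (1) of that lemma, for each $wv$ we can select one of $\beta(w),\beta'(w)$ that is above $\gamma(wv)$. On the remaining cells $\beta$ and $\beta'$ are both $X$. Thus $\gamma$ is below a patchwork $\gamma'$, and $\nu\in H(\gamma)\le H(\gamma')$. We now have $c_!$.

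Next we prove the first equation for $G=[V>q]$. By~\eqref{eq:cstar}, $c_!c^*G$ is the join of the opens $c_![K,V]$ with $K\subseteq T_n$ and $|K|>2^nq$. Each of these is below $G$: take $S=K$ in the definition of $H$, unless $K$ is empty, in which case $q<0$. This gives $\le$.

For $\geq$ we may take $W=[\beta]$. Suppose $\nu\in H(\beta)$ and $\nu(V)>q$. Let the $U_i$ list $V$ and the values of $\beta$, and apply Lemma~\ref{lem:refine} with $U_F=V$. We get $\nu\in H(\gamma)$ with
\[
  [\gamma]\le[\beta]\wedge[\ell^{-1}(F),V]\le[\beta]\wedge c^*G ,
\]
so $\nu\in c_!([\beta]\wedge c^*G)$.

The opens $G$ for which the first equation holds for all $W$ are closed under finite meets and all joins, so it holds for every $G$. The pattern of level $0$ shows that $c_!1=1$, and putting $W=1$ gives the second equation. Thus $c^*$ is injective. The frame of a product is the suplattice tensor product of the frames~\cite{JT}, so $(c\times c)^*=c^*\otimes c^*$ has left inverse $c_!\otimes c_!$.
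\end{proof}

We also have $c_!(W\vee c^*G)=c_!W\vee G$, so $c$ is a triquotient map in the sense of Plewe~\cite{Ple}. This is a point-free form of Skorokhod representation: to reason about valuations on any locale it suffices to reason about laws of continuous random variables on $T$.

\section{Averaging maps factor through $c$}\label{sec:factor}

Throughout this section $A$ is a bounded midpoint algebra and $P\colon X^T\to A$ is averaging. Define $P_n\colon X^T\times A\to A$ by
\[
  P_0(f,z)=z,\qquad P_{n+1}(f,z)=m(P(f_0),P_n(f_1,z)).
\]
By~\eqref{eq:avg}, $P_n(f,z)$ is the average of the points $P(f_w)$, for $w\in T_n$, together with $z$ in position $1^n$. Hence
\[
  P_n(f,P(f_{1^n}))=P(f),\qquad P_{n+1}(f,z)=P_n\bigl(f,m(P(f_{1^n0}),z)\bigr).
\]

\begin{definition}
Let $O$ be open in $A$. An open $W$ of $X^T$ is \emph{safe} for $O$ if $W\times A\le P_n^*O$ for some $n$.
\end{definition}

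By the two equations above, a safe $W$ is below $P^*O$, and its defining inequality holds for all larger $n$ too.

\begin{lemma}\label{lem:safe}
For every open $O$ of $A$,
\[
  P^*O=\bigvee\{c^*H(\beta)\mid[\beta]\text{ safe for }O\}=\bigvee\{W\mid W\text{ safe for }O\}.
\]
\end{lemma}
\begin{proof}
The third open is below the first. We show that the first is below the second, and the second below the third.

Suppose $P(f)\in O$. Choose $O'\triangleleft O$, witnessed by $k$, with $P(f)\in O'$. Choose $\beta$ of level $n$ with $f\in[\beta]\le P^*O'$. Define $\beta'$ of level $k+n$ by
\[
  \beta'(vw)=\beta(w)\qquad(v\in T_k,\ w\in T_n),
\]
with value $X$ at the other cells. If $f'\in[\beta']$, then $f'_v\in[\beta]$ and so $P(f'_v)\in O'$ for all $v\in T_k$. Hence $P_k(f',z)\in O$ for every $z$, and $[\beta']$ is safe.

We claim that $c(f)\in H(\beta')$. Let $S'\subseteq T_{k+n}$ be inhabited. If it contains one of the other cells, its condition is automatic. If not, let $S\subseteq T_n$ be its set of suffixes $w$. Then $\beta'_{S'}=\beta_S$ and $|S'|\le(2^k-1)|S|$. Since $f\in[S,\beta_S]$, we have
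\[
  c(f)(\beta'_{S'})\geq2^{-n}|S|>2^{-k-n}|S'| .
\]

Now suppose $[\beta]$ is safe, with $\beta$ of level $n$, and $c(f)\in H(\beta)$. By~\eqref{eq:cstar}, for all large $n'$ and each inhabited $S\subseteq T_n$ there is $K_S\subseteq T_{n'}$ with $|K_S|>2^{n'-n}|S|$ and $f\in[K_S,\beta_S]$. Take $n'\geq n$ so large that $[\beta]\times A\le P_{n'}^*O$. By Lemma~\ref{lem:cover}(1) we may also suppose that for each $S$ and each $u\in K_S$ we can select $w\in S$ with $f\in[u,\beta(w)]$. The finitely many selected pairs $(w,u)$ form a relation to which Lemma~\ref{lem:hall} applies.

Extend the resulting permutation $\pi$ to $2^{n'}$ by fixing $1^{n'}$. It induces a homeomorphism $us\mapsto\pi(u)s$ of $T$, and we write $f^\pi$ for the composite of $f$ with this. By construction $f^\pi\in[\beta]$. By Lemma~\ref{lem:perm}, $P_{n'}(f',z)=P_{n'}(f'^{\,\pi},z)$ for all $f'$ and $z$. Therefore the inverse image of $[\beta]$ under $(-)^\pi$ is a safe open containing $f$.
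\end{proof}

To deal with midpoints we interleave random variables. For $f,f'\in X^T$, define $f*f'\in X^T$ by
\[
  (f*f')(1^n00s)=f(1^n0s),\qquad(f*f')(1^n01s)=f'(1^n0s)\qquad(s\in C).
\]
Then $(f*f')_{00}=f_0$, $(f*f')_{01}=f'_0$ and $(f*f')_1=f_1*f'_1$.

\begin{lemma}\label{lem:star}
$P(f*f')=m(P(f),P(f'))$.
\end{lemma}
\begin{proof}
We have $P((f*f')_0)=m(P(f_0),P(f'_0))$. By induction and the third midpoint axiom,
\begin{equation}\label{eq:star}
  P_n(f*f',m(z,z'))=m(P_n(f,z),P_n(f',z')).
\end{equation}

Suppose $P(f*f')\in O$. By Lemma~\ref{lem:safe}, $f*f'$ lies in an open safe for $O$, so for some $n$ the left side of~\eqref{eq:star} is in $O$ for all $z,z'$. Taking $z=P(f_{1^n})$ and $z'=P(f'_{1^n})$, we get $m(P(f),P(f'))\in O$.

Conversely, suppose $m(P(f),P(f'))\in O$. Choose $O_1\ni P(f)$ and $O_2\ni P(f')$ with $O_1\times O_2\le m^*O$. By Lemma~\ref{lem:safe} for $O_1$ and $O_2$, there is $n$ such that the right side of~\eqref{eq:star} is in $O$ for all $z,z'$. Taking $z=z'=P((f*f')_{1^n})$, we get $P(f*f')\in O$.
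\end{proof}

\begin{theorem}\label{thm:factor}
Let $X$ be any locale and $A$ a bounded midpoint algebra. Then $N\mapsto Nc$ is a bijection from homomorphisms $\V X\to A$ to averaging maps $X^T\to A$.
\end{theorem}
\begin{proof}
If $N$ is a homomorphism then $Nc$ is averaging, since $c$ is. Also $Nc$ determines $N$, since $c$ is a surjection.

Let $P$ be averaging. By Lemma~\ref{lem:safe}, $P^*$ takes its values in the image of the injective frame homomorphism $c^*$. Hence $P=Nc$ for a map $N$. The algebra $\V X$ is bounded, by Propositions~\ref{prop:V} and~\ref{prop:bounded}, so Lemma~\ref{lem:star} applies to $c$ as well as to $P$. We obtain
\[
  Nm(c(f),c(f'))=Nc(f*f')=m(Nc(f),Nc(f')).
\]
As $c\times c$ is a surjection, $N$ is a homomorphism.
\end{proof}

\section{$\V X$ is a free algebra}\label{sec:free}

\begin{theorem}\label{thm:free}
For every locale $X$, $\V X$ is the free integrable midpoint algebra on $X$. That is, if $A$ is integrable and $h\colon X\to A$, then there is a unique homomorphism $N\colon\V X\to A$ with $N\delta=h$.
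\end{theorem}
\begin{proof}
$\V X$ is integrable by Proposition~\ref{prop:V}, and $A$ is bounded by Proposition~\ref{prop:bounded}. Since $\delta=c\kappa$, Theorem~\ref{thm:factor} matches the homomorphisms $N$ such that $N\delta=h$ with the averaging extensions of $h$. There is exactly one of those.
\end{proof}

Theorem~\ref{thm:free} makes $\V$ a monad on $\Loc$, with unit $\delta$. It is the probability valuation monad of~\cite{V11}. Indeed, pushing forward along a map, and taking the barycentre $\Phi\mapsto(U\mapsto\int\nu(U)\,d\Phi(\nu))$, are homomorphisms with the required values on Dirac valuations.

\begin{theorem}\label{thm:monadic}
The following categories are isomorphic over $\Loc$.
\begin{enumerate}
\item Eilenberg--Moore algebras for $\V$, and their morphisms.
\item Integrable midpoint algebras, and midpoint homomorphisms.
\item Locales $A$ with operations $m\colon A\times A\to A$ and $\Int\colon A^T\to A$ satisfying the three midpoint axioms and the three equations~\eqref{eq:int}, and maps preserving both operations.
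\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:eqns} identifies (2) with~(3). By Theorem~\ref{thm:free}, the forgetful functor from this category has a left adjoint, and the induced monad is $\V$. By Beck's theorem~\cite[VI.7]{ML}, it remains to show that the forgetful functor creates coequalizers for pairs that have a split coequalizer in $\Loc$.

Let $e\colon B\to B'$ be a split coequalizer of two morphisms $A\rightrightarrows B$ in~(3). Every functor preserves split coequalizers, and in particular $(-)^2$ and $(-)^T$ do. Hence $B'$ has unique operations preserved by $e$. The equations pass to $B'$, because all powers of $e$ are split epimorphisms. For the same reason, a map out of $B'$ preserves the operations if its composite with $e$ does. So $e$ is the coequalizer in~(3).
\end{proof}

Thus a $\V$-algebra is determined by its midpoint operation, and every midpoint homomorphism between $\V$-algebras preserves all barycentres. For example, taking $A=L$, the homomorphisms $\V X\to L$ correspond to the maps $X\to L$. This is a constructive, localic form of the Schr\"oder--Simpson theorem (see~\cite{GLJ}), for probability valuations.

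We now return to iteration.

\begin{theorem}\label{thm:domains}
If $X$ is a continuous dcpo, then $\V X$ is the free iterative midpoint algebra on $X$ in $\Loc$, and also the free convex body.
\end{theorem}
\begin{proof}
$\V X$ is a convex body by Proposition~\ref{prop:V}. Let $A$ be iterative and $h\colon X\to A$. Then $A$ is bounded by Proposition~\ref{prop:bounded}, and $h$ has a unique averaging extension by Proposition~\ref{prop:domain}. Apply Theorem~\ref{thm:factor} as before.
\end{proof}

If $X$ has a bottom, then the argument for~\eqref{eq:steps} applies to $X^T$, using steps with value $\bot$ at $1^n$. So $X^T$ is spatial, and so is its surjective image $\V X$. Classically, $\V X$ is therefore the usual powerdomain of normalized valuations, whose weak and Scott topologies agree~\cite{GL}.

\begin{corollary}
The localic simplex $\Delta^k$, comprising the $(k+1)$-tuples of non-negative Dedekind reals with sum $1$, is the free iterative midpoint algebra on its vertices.
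\end{corollary}
\begin{proof}
Let $X=\{0,\ldots,k\}$. Its frame is the ideal completion of its decidable subsets, so a point of $\V X$ is a tuple of non-negative lower reals $x_i$ with sum $1$. Each $x_i$ is the lower cut of a Dedekind real, with upper cut $\{q\mid\sum_{j\neq i}x_j>1-q\}$. The cuts are disjoint because the sum is at most $1$, and located by~\eqref{eq:lower}. This identifies $\V X$ with $\Delta^k$, respecting midpoints and vertices.
\end{proof}

The case $k=1$ is the main theorem of~\cite{V17}. Finally we show that Theorem~\ref{thm:domains} does not extend to all locales.

\begin{proposition}\label{prop:cantor}
$\V C$ is neither the free iterative midpoint algebra nor the free convex body on Cantor space $C$.
\end{proposition}
\begin{proof}
Let $G_n$ be the join of the opens $[U>1-2^{-n}]$, for $U$ compact open in $C$ with $\lambda(U)<2^{-n}$. Let $A$ be the meet of the $G_n$ as sublocales of $\V C$. It contains the Dirac valuations, but $\lambda\notin G_1$.

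Suppose $\nu_0,\nu_1,\ldots$ are in $A$, and fix $n$. For any $j$, choose $U_i$ witnessing $\nu_i\in G_j$ for each $i\le n$, and let $U$ be their union. Then
\[
  \lambda(U)<(n+1)2^{-j},\qquad\sum_i2^{-i-1}\nu_i(U)>(1-2^{-n-1})(1-2^{-j}).
\]
For large $j$ this shows that $\sum_i2^{-i-1}\nu_i\in G_n$. So $A$ is closed under these sums, and in particular under $m$, and it is a convex body. If $\V C$ were free, the inclusion of $A$ would have a section, contradicting $\lambda\notin G_1$.
\end{proof}

By the same argument and Theorem~\ref{thm:free}, this $A$ is iterative but not integrable. In the other direction, Sierpi\'nski space with $m=\vee$ is integrable: take $\Int f=\top$ iff $f$ is $\top$ on some cell. It is not iterative, since both its global points solve $x=m(\bot,x)$.

\section{Conclusions}

We have characterized the valuation locale on every locale, and identified the algebras of the valuation monad, using only midpoints and the halving of a space of coin tosses. Real scalars appear in the answer but not in the specification.

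The overall plan follows~\cite{V17}: cover the proposed free algebra by a space of streams, factor through the cover, and use the surjectivity of its square to preserve midpoints. There the cover is a proper map from Cantor space, analysed with the preframe coverage theorem. Here the sample space is not compact, so a basic open always leaves some mass unconstrained. That allows the inequalities in $H(\beta)$ to be strict, and gives a join preserving $c_!$. Boundedness is what lets us neglect the unconstrained mass in the target algebra.

It matters that Theorem~\ref{thm:domains} is about locales. Classically, the countable convex combinations of Dirac valuations on $L$ form a topological convex body, a subspace of the probabilistic powerdomain that omits Lebesgue measure. So the corresponding statement for topological spaces is false.

We have not determined exactly which locales $X$ have $\V X$ as their free iterative midpoint algebra. By Theorem~\ref{thm:factor}, they are those for which every map from $X$ to an iterative algebra has a unique averaging extension. A description in terms of $\Omega X$ alone remains to be found.

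\end{document}
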